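\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,amsfonts,amsmath,amsthm,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\esslimsup}{\operatornamewithlimits{ess\,lim\,sup}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand\norm[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal gradient bounds in transmission problems]{Optimal gradient bounds in\\ vectorial transmission problems}
\author{Claude}
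\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study transmission problems for linear and $p$-Laplace systems, elliptic or parabolic, in which one phase $D$ is an arbitrary measurable set. We show that a gradient bound on $D$ implies Lipschitz regularity across the interface, provided the coefficient of the other phase has Dini mean oscillation. For $p$-Laplace systems we also find the best constant: no interface produces a larger gradient than a hyperplane does. For instance, if $D$ is open, $a,b>0$, and
$$\ddiv\big((a+(b-a)\chi_D)|\nabla u|^{p-2}\nabla u\big)=0,$$
then the upper limit of $|\nabla u|$ at any point of $\partial D$ is at most $\max\{1,(b/a)^{1/(p-1)}\}\norm{\nabla u}_{L^\infty(D)}$. For general smooth, strongly monotone systems in dimension $n\geq3$, Lipschitz regularity may fail to cross even a hyperplane. This answers two questions of Figalli, Kim and Shahgholian.
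\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper studies the gradient of vector-valued solutions to the transmission problem
\begin{equation}\label{eq:trans}
\ddiv\big((A+(B-A)\chi_D)|\nabla u|^{p-2}\nabla u\big)=0\quad\text{in }B_1,
\end{equation}
and to its parabolic version, when nothing is assumed about $\partial D$.

Let first $p=2$. If $\partial D$ is $C^{1,\alpha}$ and $A$, $B$ are H\"older continuous, then $\nabla u$ is bounded \cite{LN}; for a rough interface it need not be. Motivated by the inverse conductivity problem \cite{ACS}, Figalli, Kim and Shahgholian \cite{FKS} proved that a bound on one side is enough. Namely, if $D$ is open and $A$ is Dini continuous, then
$$\norm{\nabla u}_{L^\infty(B_{1/2})}\leq C\big(\norm{u}_{L^2(B_1)}+\norm{\nabla u}_{L^\infty(D)}\big),$$
and similarly for parabolic systems. They asked whether this extends to the $p$-Laplacian (their Question~1), and to general nonlinear systems (their Question~2). For the latter they expected a positive answer when $\partial D$ is a hyperplane. We know of no later progress on either question.

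We answer the first question positively, under weaker assumptions on $A$, $B$ and $D$. The answer to the second is positive for planar systems and for scalar equations, and negative in general. We then determine how much the gradient can grow across an arbitrary interface. For $p$-Laplace systems, the Laplacian included, the worst interface turns out to be the flat one.

Our condition on $A$ is the Dini mean oscillation condition in $L^1$ from the linear theory of Dong, Escauriaza and Kim \cite{DK,DEK}. For $p\neq2$ and $D=\emptyset$, gradient continuity is known for Dini coefficients \cite{KM14}. For scalar equations, with more general data, it is also known under Dini conditions on the mean oscillation in $L^2$ or in $L^q$, $q>2$ \cite{XZ,HLO,LO}. The $L^1$ condition is left open in \cite[Remark 1.3]{XZ}.

Several ideas in the proofs come from earlier work. The Lipschitz estimate follows the linearisation at infinity of Chipot and Evans \cite{CE}, with an exit time argument as in Kuusi and Mingione \cite{KM12}. As in \cite{FKS}, it exploits the fact that $D$ has small density where the gradient is large. For the best constant we show that, near a maximum of $|\nabla u|$, suitable affine functions of $\nabla u$ are positive solutions of a scalar equation in double divergence form. This brings in the reverse H\"older inequality of Fabes and Stroock \cite{FSt} (see \cite{Esc} for the parabolic case). That inequality was applied to derivatives of planar maps in \cite{AN,AJ}. The counterexample is built from the singular solutions of \v Sver\'ak and Yan \cite{SY}.

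\subsection{Definitions and standing assumptions}
We fix $n\geq2$, $m\geq1$, $p\in(1,\infty)$ and $\lambda\in(0,1)$, and call a constant \emph{universal} if it depends only on these. The space $\M=\R^{m\times n}$ carries the Euclidean inner product and norm, and
$$H(\xi)=|\xi|^{p-2}\xi,\qquad V(\xi)=|\xi|^{\frac{p-2}{2}}\xi\qquad(\xi\in\M).$$
For $X=(x,t)$ we write $Q_r(X)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. The parabolic distance is $d(X,Y)=(|x-y|^2+|t-s|)^{1/2}$, where $Y=(y,s)$. The symbol $\nabla$ always denotes the spatial gradient.

It is convenient to regard the flux $\sigma$ as an unknown. Given a measurable set $D$, we consider $u\in W^{1,p}(B_1;\R^m)$ and $\sigma\in L^{p'}(B_1;\M)$ with
\begin{equation}\label{eq:main}
\ddiv\sigma=0\ \text{ in }B_1,\qquad \sigma=AH(\nabla u)\ \text{ a.e.\ in }B_1\setminus D.
\end{equation}
In the parabolic case $u\in L^\infty(-1,0;L^2(B_1))\cap L^p(-1,0;W^{1,p}(B_1))$, $\sigma\in L^{p'}(Q_1;\M)$, and
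\begin{equation}\label{eq:main-para}
\partial_tu=\ddiv\sigma\ \text{ in }Q_1,\qquad \sigma=AH(\nabla u)\ \text{ a.e.\ in }Q_1\setminus D.
\end{equation}
The equations hold in the sense of distributions. The coefficient $A$ is measurable, with values in the linear maps of $\M$. We assume the following.
\begin{enumerate}[(i)]
\item (Ellipticity) $A\xi\cdot\xi\geq\lambda|\xi|^2$ and $|A\xi|\leq\lambda^{-1}|\xi|$ for all $\xi\in\M$.
\item (Structure) Either
\begin{itemize}
\item[(L)] $p=2$, or
\item[(P)] $A=a\,\mathrm{Id}$ for a scalar function $a$, and $p$ is arbitrary.
\end{itemize}
\item (Regularity) There is $\omega\geq0$ with $\int_0^1\omega(r)\frac{dr}r<\infty$ such that, for a.e.\ $t$ and every ball $B_r(x)\subset B_1$,
$$\fint_{B_r(x)}|A(y,t)-\bar A_{x,r}(t)|\,dy\leq\omega(r),\qquad \bar A_{x,r}(t):=\fint_{B_r(x)}A(y,t)\,dy.$$
\item (One-sided bound) $K:=\esssup_D\big(|\nabla u|+|\sigma|^{1/(p-1)}\big)<\infty$.
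\end{enumerate}
No regularity in time is required, and no equation relates $\sigma$ to $\nabla u$ in $D$. For \eqref{eq:trans} with any bounded $B$, elliptic or not, $K$ is comparable to $\norm{\nabla u}_{L^\infty(D)}$.

\subsection{Main Results}
The first two theorems contain Theorems 1.1 and 1.2 of \cite{FKS}.

\begin{theorem}\label{theorem:elliptic}
Let $1<p<\infty$, and let $u$ solve \eqref{eq:main} under {\rm(i)--(iv)}. Then
$$\norm{\nabla u}_{L^\infty(B_{1/2})}\leq C\big(\norm{u}_{L^p(B_1)}+K\big),$$
where $C$ depends only on $n$, $m$, $p$, $\lambda$ and $\omega$.
\end{theorem}

\begin{theorem}\label{theorem:parabolic}
Let $p>\frac{2n}{n+2}$, and let $u$ solve \eqref{eq:main-para} under {\rm(i)--(iv)}. Then $u$ is Lipschitz in $Q_{1/2}$ with respect to $d$, and
$$\norm{\nabla u}_{L^\infty(Q_{1/2})}\leq C\Big(1+K+\norm{\nabla u}_{L^p(Q_1)}^{p/\beta}\Big),\qquad\beta=\min\Big\{2,\,p-\frac{n(2-p)}2\Big\}.$$
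If $p=2$, the Lipschitz constant is at most $C(\norm{u}_{L^2(Q_1)}+K)$. Here $C$ depends only on $n$, $m$, $p$, $\lambda$ and $\omega$.
\end{theorem}

Even for $D=\emptyset$, continuity of $A$ is not enough \cite{JMV}, and for $p<\frac{2n}{n+2}$ parabolic solutions may be unbounded \cite{DiB}.

To state the optimal bound, we describe flat interfaces. Given $\xi,\tau\in\M$ and a unit vector $\nu\in\R^n$, there is exactly one $\zeta_\nu\in\M$ with
\begin{equation}\label{eq:jump}
\zeta_\nu-\xi\in\R^m\otimes\nu,\qquad H(\zeta_\nu)\nu=\tau\nu;
\end{equation}
it is found by minimising $b\mapsto\frac1p|\xi+b\otimes\nu|^p-\tau\nu\cdot b$ over $\R^m$. Let $u=\xi x$ and $\sigma=\tau$ in $D=\{x\cdot\nu<0\}$, and $u=\zeta_\nu x$ outside. This solves \eqref{eq:main} with $A=\mathrm{Id}$. The largest gradient of such a solution is
$$\mathsf k(\xi,\tau)=\max\Big\{|\xi|,\ \max_{|\nu|=1}|\zeta_\nu|\Big\},$$
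which is comparable to $|\xi|+|\tau|^{1/(p-1)}$.

\begin{theorem}\label{theorem:sharp}
Let $u$ be as in Theorem \ref{theorem:elliptic} or \ref{theorem:parabolic}. Assume {\rm(P)}, and set
$$\kappa=\esssup_D\mathsf k(\nabla u,\sigma/a)\qquad(\kappa=0\text{ if }|D|=0).$$
Then, after a change of $\nabla u$ on a null set, $(|\nabla u|-\kappa)_+$ is continuous. Moreover, $\nabla u$ is continuous in the open set $\{|\nabla u|>\kappa\}$, and this set meets $D$ in a null set. In particular,
\begin{equation}\label{eq:sharp}
\esslimsup_{X\to X_0}|\nabla u(X)|\leq\kappa
\end{equation}
at every interior point $X_0$ of the domain that lies in the essential support of $\chi_D$.

In case {\rm(L)} the same conclusions hold with $\kappa=C_*K$, where $C_*$ is universal.
\end{theorem}

The flat solutions above give equality in \eqref{eq:sharp}, for every $(\xi,\tau)$ and a suitable $\nu$. So the value of $\kappa$ in case (P) cannot be lowered.

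\begin{remark}
Suppose that $\sigma=bH(\nabla u)$ in $D$, with $b\geq0$ scalar. Then $\tau=\sigma/a$ is a nonnegative multiple of $\xi=\nabla u$, and \eqref{eq:jump} gives
$$0=(\zeta_\nu-\xi)\cdot(H(\zeta_\nu)-\tau)\geq(|\zeta_\nu|-|\xi|)(|\zeta_\nu|^{p-1}-|\tau|).$$
Hence
$$\kappa\leq\esssup_D\ \max\{1,(b/a)^{1/(p-1)}\}\,|\nabla u|,$$
with equality if $\nabla u$ has rank at most one in $D$. If $b\leq a$, the gradient is thus not amplified at all. Taking instead $D=\emptyset$, we see that solutions of $p$-Laplace systems have a continuous gradient under condition (iii).
\end{remark}

Finally, we turn to general nonlinear systems. Let $\cA:\M\to\M$ satisfy $\cA(0)=0$ and
\begin{equation}\label{eq:mono}
(\cA(\xi)-\cA(\eta))\cdot(\xi-\eta)\geq\lambda|\xi-\eta|^2,\qquad|\cA(\xi)-\cA(\eta)|\leq\lambda^{-1}|\xi-\eta|.
\end{equation}

\begin{theorem}\label{theorem:nonlinear}
{\rm(a)} If $n=2$ or $m=1$, then Theorem \ref{theorem:elliptic} holds with $p=2$ and with $\cA(\nabla u)$ in place of $AH(\nabla u)$.

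{\rm(b)} Let $n\geq3$ and $m\geq31$. There are a $C^\infty$ map $\cA$ with bounded derivatives, satisfying \eqref{eq:mono} for some $\lambda$, and a solution $u\in W^{1,2}(B_1;\R^m)$ of $\ddiv\cA(\nabla u)=0$ that is Lipschitz in $D=B_1\cap\{x_n<0\}$ but in no neighbourhood of the origin.
\end{theorem}

In (b) the interface is flat and both phases are governed by the same operator.

\subsection{Organisation of the paper}
Theorems \ref{theorem:elliptic} and \ref{theorem:parabolic} are proved together in Section \ref{section:lip}. Sections \ref{section:sharp} and \ref{section:nonlinear} contain the proofs of Theorems \ref{theorem:sharp} and \ref{theorem:nonlinear}. Section \ref{discuss} discusses related results and what remains open. Auxiliary lemmas are collected in the Appendix.

\section{Proof of Theorems \ref{theorem:elliptic} and \ref{theorem:parabolic}: Lipschitz regularity}\label{section:lip}

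We regard a solution of \eqref{eq:main} as a time-independent solution of \eqref{eq:main-para}. The two cases differ in one respect only: in the elliptic case the comparison maps $h$ below are also time-independent, and no restriction on $p$ is needed.

Write $\omega_x(r)=\esssup_t\fint_{B_r(x)}|A-\bar A_{x,r}|\,dy$. If $B_{2r}(x)\subset B_1$, then $\omega_x(r)\leq2^{n+1}\omega(s)$ for all $s\in[r,2r]$. Integrating in $s$, and telescoping the averages of $A(\cdot,t)$ along dyadic radii, we get
\begin{equation}\label{eq:Omega}
\sum_{k\geq0}\omega_x(2^{-k}r)+\esssup_t\osc_{B_r(x)}A(\cdot,t)\leq\Omega(r)
\end{equation}
whenever $B_{4r}(x)\subset B_1$, with $\Omega(r)=C\int_0^{4r}\omega(s)\frac{ds}s$. For $\mu,\rho>0$, the map
\begin{equation}\label{eq:scale}
\tilde u(x,t)=\frac{u(x_0+\rho x,\,t_0+\mu^{2-p}\rho^2t)}{\mu\rho}
\end{equation}
solves a problem of the same type, with $K/\mu$ and $\Omega(\rho\,\cdot)$ in place of $K$ and $\Omega$. In the lemmas we may therefore assume that the equation holds in a slightly larger cylinder, and that \eqref{eq:Omega} holds for all balls in $B_1$ with a nondecreasing $\Omega$ such that $\Omega(0+)=0$.

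We set $W(\xi,\eta)=|V(\xi)-V(\eta)|^2$. It is standard that
$$W(\xi,\eta)\simeq(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\simeq(H(\xi)-H(\eta))\cdot(\xi-\eta).$$
If $\frac12\leq|\eta|\leq2$, then by separating the cases $|\xi-\eta|\leq\frac14$ and $|\xi-\eta|>\frac14$ one finds, with $W=W(\xi,\eta)$,
\begin{equation}\label{eq:taylor}
|\xi-\eta|\leq C(W^{1/2}+W),\qquad|H(\xi)-H(\eta)-H'(\eta)(\xi-\eta)|\leq CW.
\end{equation}

We start with the frozen system
\begin{equation}\label{eq:frozen}
\partial_th=\ddiv(\bar AH(\nabla h)),
\end{equation}
where $\bar A=\bar A(t)$ satisfies (i) and (ii). H\"older norms refer to the distance $d$.

\begin{lemma}\label{lemma:frozen}
There are universal $\alpha,\e_1\in(0,1)$ such that every solution $h$ of \eqref{eq:frozen} in $Q_1$ has the following properties.
\begin{enumerate}[\rm(a)]
\item If $\fint_{Q_1}|\nabla h|^p\leq N$, then $\norm{\nabla h}_{C^\alpha(Q_{1/2})}\leq C(N)$.
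\item If $\frac12\leq|\eta|\leq2$ and $\fint_{Q_1}W(\nabla h,\eta)\leq\e_1$, then
$$\Big(\osc_{Q_\theta}V(\nabla h)\Big)^2\leq C\theta^{2\alpha}\fint_{Q_1}W(\nabla h,\eta)\quad\text{for }\theta\leq\tfrac14.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In case (L), both assertions follow from \eqref{eq:poincare} and \eqref{eq:interior}. In case (P), the bi-Lipschitz change of time $t\mapsto\int_0^t\bar a$ reduces matters to $\bar A=\mathrm{Id}$. Then (a) is the classical interior estimate for the $p$-Laplace system. See \cite{Uhl,AF} for the elliptic case, and \cite{DF}, \cite[Chapters VIII and IX]{DiB} for the parabolic case with $p>\frac{2n}{n+2}$.

For (b), note that (a) and \eqref{eq:taylor} give $|\nabla h-\eta|\leq\frac14$ in $Q_{1/2}$ if $\e_1$ is small. Hence $v=h-\eta x$ solves in $Q_{1/2}$ a linear system with the uniformly elliptic $C^\alpha$ coefficient $\int_0^1H'(\eta+s\nabla v)\,ds$. The Schauder estimate $\norm{\nabla v}_{C^\alpha(Q_{1/4})}\leq C\norm{\nabla v}_{L^2(Q_{1/2})}$ (see \cite{Sch}) gives the claim.
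\end{proof}

\begin{lemma}\label{lemma:comp}
Let $Q=Q_r(X)\subset Q_1$, and let $h$ solve \eqref{eq:frozen} in $Q$ with $h=u$ on the parabolic boundary (on $\partial B_r(x)$ in the elliptic case). Then
$$\fint_QW(\nabla u,\nabla h)\leq C\fint_Q\big(|A-\bar A|^2|\nabla u|^p+K^p\chi_D\big).$$
\end{lemma}

\begin{proof}
Testing both equations with $u-h$ gives
$$\int_QW(\nabla u,\nabla h)\leq C\int_Q\big(|A-\bar A||\nabla u|^{p-1}+K^{p-1}\chi_D\big)|\nabla u-\nabla h|.$$
It remains to use, for small $\e>0$, the inequalities
\begin{align*}
s|\xi|^{p-1}|\xi-\eta|&\leq\e W(\xi,\eta)+C_\e s^2|\xi|^p&&\text{if }0\leq s\leq2/\lambda,\\
K^{p-1}|\xi-\eta|&\leq\e W(\xi,\eta)+C_\e K^p&&\text{if }|\xi|\leq K.
\end{align*}
To check them, take $N$ large. If $|\xi-\eta|>N|\xi|$ (respectively, $|\xi-\eta|>NK$), then $W\simeq|\xi-\eta|^p$ and the first term on the right dominates. Otherwise the first inequality is Cauchy's inequality, and the second is trivial.
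\end{proof}

For a cylinder $Q_r(X)$, define $\eta_{X,r}\in\M$, the excess $\Phi$ and the density $\Theta$ by
$$V(\eta_{X,r})=\fint_{Q_r(X)}V(\nabla u),\qquad\Phi(X,r)=\fint_{Q_r(X)}W(\nabla u,\eta_{X,r}),$$
$$\Theta(X,r)=\frac{|D\cap Q_r(X)|}{|Q_r|}.$$
We shall linearise the system at $\eta=\eta_{X,r}$. With $\bar A=\bar A_{x,r}$, the map $v(y,t)=u(y,t)-\eta y$ satisfies
\begin{equation}\label{eq:lin}
\partial_tv-\ddiv(\bar AH'(\eta)\nabla v)=\ddiv G,\qquad G=\sigma-\bar A\big(H(\eta)+H'(\eta)\nabla v\big).
\end{equation}
Suppose that $\frac12\leq|\eta|\leq2$, that $K\leq L$, and that $|\nabla u-\eta|\geq\frac1{2L}$ in $D$. Then
\begin{equation}\label{eq:G}
|G|\leq C_L\big(|A-\bar A|+W(\nabla u,\eta)\big).
\end{equation}
Outside $D$ this follows from \eqref{eq:taylor} and $|\nabla u|^{p-1}\leq C(1+W(\nabla u,\eta))$. In $D$ it holds because $G$ is bounded and $W(\nabla u,\eta)$ is bounded below. Thus the phase $D$ contributes only a quadratic error. By \eqref{eq:poincare}, we also have
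\begin{equation}\label{eq:flat}
\inf_{c\in\R^m}\frac1r\fint_{Q_r(X)}|v-c|\leq C_L\big(\Phi(X,r)^{1/2}+\Phi(X,r)+\omega_x(r)\big).
\end{equation}

The next lemma is used for both the Lipschitz estimate and the optimal bound.

\begin{lemma}\label{lemma:persist}
There is a universal $\gamma>0$ with the following property. Given $L\geq2$ and $0<\delta\leq\frac1{2L}$, there is $\e>0$ such that, if $|\zeta|=1$ and
\begin{enumerate}[\rm(a)]
\item $K\leq L$, and $|\nabla u|\leq1-\frac1L$ in $D$,
\item $\Omega(1)+\fint_{Q_1}W(\nabla u,\zeta)\leq\e$,
\item $K^p\,\Theta(X,r/2)\leq\gamma\big(\Phi(X,r)+\omega_x(r)\big)$ whenever $X\in Q_{1/2}$, $r\leq\frac12$, $|\eta_{X,r}-\zeta|\leq\delta$ and $\Phi(X,r)\leq\delta$,
\end{enumerate}
then $|D\cap Q_{1/2}|=0$ and $|\nabla u-\zeta|\leq\delta$ in $Q_{1/2}$. Moreover, $\nabla u$ is uniformly continuous in $Q_{1/2}$, with a modulus depending only on $L$, $\Omega$ and universal constants.
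\end{lemma}

\begin{proof}
Decreasing $\delta$ weakens (c), so we may take $\delta$ below any universal threshold. Fix $X\in Q_{1/2}$ and drop it from the notation. Call $r\leq\frac12$ \emph{good} if $|\eta_r-\zeta|\leq\delta$ and $\Phi(r)\leq\delta$.

\emph{Step 1: decay of the excess.} Let $r$ be good. Apply Lemma \ref{lemma:comp} in $Q_{r/2}$ with $\bar A=\bar A_{x,r}$. Since $|\nabla u|^p\leq C+2W(\nabla u,\eta_r)$ and $|A-\bar A|\leq\e$, assumption (c) gives
$$\fint_{Q_{r/2}}W(\nabla u,\nabla h)\leq C(\gamma+\e)\Phi(r)+C\omega_x(r).$$
In particular, $\fint_{Q_{r/2}}W(\nabla h,\eta_r)\leq C(\Phi(r)+\omega_x(r))\leq\e_1$. By Lemma \ref{lemma:frozen}(b), for $\theta\leq\frac18$,
$$\Phi(\theta r)\leq C\big(\theta^{2\alpha}+\theta^{-n-2}(\gamma+\e)\big)\Phi(r)+C\theta^{-n-2}\omega_x(r).$$
We fix $\theta$ to be a small universal power of $\frac12$, and then take $\gamma$ and $\e$ small, so that
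\begin{equation}\label{eq:Phi}
\Phi(\theta r)\leq\tfrac14\Phi(r)+C\omega_x(r).
\end{equation}

\emph{Step 2: decay of the flatness.} Estimate \eqref{eq:Phi} makes $\Phi$ summable over scales, but not $\Phi^{1/2}$, so it does not control the slopes. For that we use
$$e(r)=\inf_\ell\frac1r\fint_{Q_r}|u-\ell|,$$
where $\ell$ ranges over time-independent affine maps. If $r$ is good, then \eqref{eq:G} holds. Applying \eqref{eq:lin-decay} to \eqref{eq:lin}, and having chosen $\theta$ small enough, we get
$$e(\theta r)\leq\tfrac12e(r)+C_1\big(\Phi(r)+\omega_x(r)\big).$$
From now on constants may depend on $L$. Set $r_k=\theta^k/2$ and $E_k=e(r_k)+4C_1\Phi(r_k)$. Together with \eqref{eq:Phi}, the last estimate gives
\begin{equation}\label{eq:E}
E_{k+1}\leq\tfrac12E_k+C\omega_x(r_k)\quad\text{if }r_k\text{ is good.}
\end{equation}

\emph{Step 3: iteration.} Fix a smooth probability density supported in the unit cylinder, and let $\zeta_r$ be the average of $\nabla u$ against its rescaling to $Q_r$. Integration by parts gives $|\zeta_r-\nabla\ell|\leq\frac Cr\fint_{Q_r}|u-\ell|$ for every $\ell$. Hence
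$$|\zeta_{r_{k+1}}-\zeta_{r_k}|\leq Ce(r_k).$$
By (b), \eqref{eq:taylor} and \eqref{eq:flat}, the radius $r_0$ is good and $E_0+|\zeta_{r_0}-\zeta|\leq C\sqrt\e$.

Suppose that $r_0,\dots,r_k$ are good. Then \eqref{eq:E} and \eqref{eq:Omega} give $\sum_{i\leq k+1}E_i\leq C\sqrt\e$, and so $|\zeta_{r_{k+1}}-\zeta|\leq C\sqrt\e$. Also $W(\eta_{r_{k+1}},\eta_{r_k})\leq C\Phi(r_k)\leq C\sqrt\e$, so that $\frac12\leq|\eta_{r_{k+1}}|\leq2$. By \eqref{eq:taylor},
$$|\eta_{r_{k+1}}-\zeta_{r_{k+1}}|\leq C\Phi(r_{k+1})^{1/2}\leq C\e^{1/4}.$$
Thus $r_{k+1}$ is good, if $\e$ is small in terms of $L$ and $\delta$.

So \eqref{eq:E} holds for all $k$, and with $j=\lfloor k/2\rfloor$ it gives
$$\sum_{i\geq k}E_i\leq C\big(2^{-j}+\Omega(r_j)\big).$$
It follows that $\zeta_{r_k}$ converges to some $\eta(X)$ with $|\eta(X)-\zeta|\leq\delta$, and that $\fint_{Q_r(X)}|\nabla u-\eta(X)|\leq\varpi(r)$ for a modulus $\varpi$ independent of $X$. Hence $\eta=\nabla u$ a.e.\ in $Q_{1/2}$. The cylinders of radius $2d(X,Y)$ at $X$ and $Y$ overlap in a fixed proportion, which gives the modulus of continuity of $\eta$. Finally, $|\nabla u|\geq1-\delta>1-\frac1L$ in $Q_{1/2}$, so $|D\cap Q_{1/2}|=0$.
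\end{proof}

When $K$ is small, condition (c) is just Chebyshev's inequality.

\begin{lemma}\label{lemma:exit}
There are universal $\e_0,\vartheta\in(0,\frac12)$ such that, if
$$K+\Omega(1)\leq\e_0,\qquad\fint_{Q_1}|\nabla u|^p\leq16,\qquad\fint_{Q_\vartheta}|\nabla u|^p=1,$$
then $|D\cap Q_{\vartheta/2}|=0$, and $\nabla u$ is continuous with $|\nabla u|\leq\frac54$ in $Q_{\vartheta/2}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:comp} in $Q_1$ with $\bar A=\bar A_{0,1}$. Then $\fint_{Q_1}W(\nabla u,\nabla h)\leq C\e_0$, and so $\fint_{Q_1}|\nabla h|^p\leq C$. By Lemma \ref{lemma:frozen}(a),
$$\fint_{Q_\vartheta}W(\nabla u,\nabla h(0))\leq C\big(\vartheta^\alpha+\vartheta^{-n-2}\e_0\big).$$
The right-hand side is as small as we wish if we choose first $\vartheta$ and then $\e_0$. Since $\fint_{Q_\vartheta}|V(\nabla u)|^2=1$, the same bound holds, with $4C$ in place of $C$, when $\nabla h(0)$ is replaced by $\zeta=\nabla h(0)/|\nabla h(0)|$.

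We now apply Lemma \ref{lemma:persist} in $Q_\vartheta$, with $L=2$ and $\delta=\frac14$. Only (c) needs checking. If $|\eta_{X,r}-\zeta|\leq\frac14$, then $W(\nabla u,\eta_{X,r})\geq c$ in $D$. Hence $K^p\Theta(X,r/2)\leq C\e_0\Phi(X,r)$, which is (c) for small $\e_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:elliptic} and \ref{theorem:parabolic}]
Fix $\rho_0\leq\frac1{100}$ with $\Omega(\rho_0)\leq\e_0/2$. Let $X_0\in Q_{2/3}$ be a Lebesgue point of $\nabla u$ in the $L^p$ sense, and define $\tilde u$ by \eqref{eq:scale}. We claim that $\rho\leq\rho_0$ and $\mu$ can be chosen so that
\begin{equation}\label{eq:start}
K/\mu\leq\e_0/2,\qquad\fint_{Q_1}|\nabla\tilde u|^p<\vartheta^{n+2}.
\end{equation}
In the elliptic case, take $\rho=\rho_0$ and $\mu=C(K+\norm{\nabla u}_{L^p(B_{3/4})})$. In the parabolic case, let $\mu\geq1$, and take $\rho=\rho_0$ if $p\geq2$ and $\rho=\mu^{(p-2)/2}\rho_0$ if $p<2$. The cylinder on which $u$ is evaluated then lies in $Q_{\rho_0}(X_0)$, and
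$$\fint_{Q_1}|\nabla\tilde u|^p\leq C\mu^{-\beta}\int_{Q_{3/4}}|\nabla u|^p.$$
Since $\beta>0$, the choice $\mu=C(1+K+\norm{\nabla u}_{L^p(Q_{3/4})}^{p/\beta})$ gives \eqref{eq:start}.

The function $f(r)=\fint_{Q_r}|\nabla\tilde u|^p$ is continuous, and $f<1$ on $[\vartheta,1]$. If $f<1$ on $(0,1]$, then $|\nabla\tilde u(0)|\leq1$. Otherwise there is a largest $r_*<\vartheta$ with $f(r_*)=1$. Then Lemma \ref{lemma:exit} applies in $Q_{r_*/\vartheta}$, and gives $|\nabla\tilde u(0)|\leq\frac54$. In both cases $|\nabla u(X_0)|\leq\frac54\mu$.

We have $\sigma\cdot\nabla u\geq\lambda|\nabla u|^p-CK^p$ and $|\sigma|\leq C(|\nabla u|+K)^{p-1}$. In the elliptic case, and in the parabolic case with $p=2$, Caccioppoli's inequality therefore bounds the $L^p$ norm of $\nabla u$ by those of $u$ and by $K$. For $p=2$ the additive constant $1$ is removed by homogeneity. Finally, $\nabla u$ and $\sigma$ are bounded in $Q_{2/3}$. By \eqref{eq:poincare} and Campanato's criterion, $u$ is Lipschitz in $Q_{1/2}$ with respect to $d$, with constant at most $C\norm{\,|\nabla u|+|\sigma|\,}_{L^\infty(Q_{2/3})}$.
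\end{proof}

\section{Proof of Theorem \ref{theorem:sharp}: the optimal bound}\label{section:sharp}

By Section \ref{section:lip}, the function
$$M(X_0)=\esslimsup_{X\to X_0}|\nabla u(X)|$$
is finite. It is upper semicontinuous, and $|\nabla u|\leq M$ a.e. It suffices to prove that
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if }M(X_0)>\kappa\text{, then in a neighbourhood of }X_0\\
\text{the set $D$ is null and $\nabla u$ is continuous.}
\end{gathered}
\end{equation}
Indeed, $\{M>\kappa\}$ is then open, and $M=|\nabla u|$ there. At all other points the nonnegative, upper semicontinuous function $(M-\kappa)_+$ vanishes, so it is continuous there too.

We first assume (P). We translate $X_0=(x_0,t_0)$ to the origin, divide $u$ by $M(X_0)$, and use $M(X_0)^{p-2}\int_{t_0}^ta(x_0,s)\,ds$ as the new time. The flux and the coefficient are then divided by $M(X_0)^{p-1}a(x_0,t)$ and by $a(x_0,t)$, respectively. This preserves our assumptions, with new $\lambda$ and $\omega$, and divides $\kappa$ by $M(X_0)$. So we may assume that
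$$X_0=0,\qquad M(0)=1>\kappa,\qquad a(0,t)=1.$$
In the rest of the argument, constants may depend on $\kappa$. Note that $K\leq C$.

The following lemma is the key point. It attaches a scalar equation to the system, and it is where the flat interface enters.

\begin{lemma}\label{lemma:adjoint}
There is $\Lambda\geq1$ such that every $\delta\in(0,1)$ has the following property in some neighbourhood of the origin. For each $\zeta\in\M$ with $|\zeta|=1$, the function and the symmetric matrix field
$$s=1+\delta-\zeta\cdot\nabla u,\qquad S=sI-\operatorname{sym}\big(\zeta^T(\sigma-\nabla u)\big)$$
satisfy
\begin{equation}\label{eq:adjoint}
\partial_ts=\ddiv\ddiv S,\qquad0\leq\Lambda^{-1}sI\leq S\leq\Lambda sI.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ddiv\ddiv(\zeta^T\sigma)=\zeta\cdot\nabla\ddiv\sigma=-\partial_ts$ and $\ddiv\ddiv(\zeta^T\nabla u)=-\Delta s$. This gives the equation.

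For a unit vector $\nu$,
$$S\nu\cdot\nu=1+\delta-\zeta\cdot P_\nu,\qquad P_\nu:=\nabla u\,(I-\nu\otimes\nu)+\sigma\nu\otimes\nu.$$
Thus $P_\nu$ consists of the tangential part of the gradient and the normal part of the flux. These are the quantities that do not jump across a hyperplane. Let $\zeta_\nu$ be given by \eqref{eq:jump} with $(\xi,\tau)=(\nabla u,\sigma/a)$. Then
$$P_\nu=\zeta_\nu(I-\nu\otimes\nu)+a|\zeta_\nu|^{p-2}\zeta_\nu\nu\otimes\nu,$$
and so $|P_\nu|\leq\max\{|\zeta_\nu|,a|\zeta_\nu|^{p-1}\}$.

Put $\rho=\mathsf k(\nabla u,\sigma/a)$. Then $\rho\leq\kappa$ in $D$. Outside $D$ we have $\zeta_\nu=\nabla u$ and $\rho=|\nabla u|$. Given $c_0>0$, in a small neighbourhood of the origin we thus have $\rho\leq1+c_0\delta$ and, by \eqref{eq:Omega}, $|a-1|\leq c_0\delta$. For $\rho\leq1$,
$$1-\max\{\rho,\rho^{p-1}\}\geq\min\{1,p-1\}(1-\rho).$$
Hence, if $c_0$ is small,
$$\min\{s,\ S\nu\cdot\nu\}\geq1+\delta-\max\{\rho,a\rho^{p-1}\}\geq c\big(\delta+(1-\rho)_+\big).$$
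On the other hand,
$$|S\nu\cdot\nu-s|\leq|\sigma-\nabla u|\leq C\big(\delta+(1-\rho)_+\big).$$
Indeed, outside $D$ we have $|\sigma-\nabla u|=|a\rho^{p-1}-\rho|$, while in $D$ the left-hand side is bounded and $1-\rho\geq1-\kappa$. So $s$ and $S\nu\cdot\nu$ are comparable, with a constant independent of $\delta$.
\end{proof}

We now verify condition (c) of Lemma \ref{lemma:persist}, although $K$ is no longer small. Set
$$\Psi(X,r)=\min_{|\zeta|=1}\fint_{Q_r(X)}W(\nabla u,\zeta).$$

\begin{lemma}\label{lemma:eps}
There are $\e_*>0$ and a neighbourhood $\mathcal N$ of the origin with the following property. If $Q_r(X)\subset\mathcal N$ and $\Psi(X,r)\leq\e_*$, then $|D\cap Q_{r/2}(X)|=0$ and $|\nabla u|\geq\frac34$ in $Q_{r/2}(X)$. After rescaling to $Q_{1/2}$, the gradient has a modulus of continuity independent of $X$ and $r$.
\end{lemma}

\begin{proof}
Fix $L\geq2$ with $K\leq L$ and $\kappa\leq1-\frac1L$. Let $\mu>0$ and then $\delta\leq\frac1{2L}$ be small numbers, to be chosen; the constants below do not depend on them. Take $\mathcal N$ so small that Lemma \ref{lemma:adjoint} holds and $|\nabla u|\leq2$ there, and that $\Omega(\operatorname{diam}\mathcal N)\leq\delta$.

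Consider a cylinder in $\mathcal N$, rescaled to $Q_1$, such that $\eta=\eta_{0,1}$ and $\Phi=\Phi(0,1)$ satisfy $\big||\eta|-1\big|\leq\delta$ and $\Phi\leq\delta$. Write $\bar\omega=\omega_0(1)$ and $E=D\cap Q_{1/2}$. We claim that
\begin{equation}\label{eq:density}
|E|\leq C\mu^{\frac1{2n+2}}(\Phi+\bar\omega).
\end{equation}
For small $\mu$ this is condition (c) of Lemma \ref{lemma:persist}. That lemma then gives the result, after shrinking $\mathcal N$ once more.

Let $v=u-\eta x$, and decompose $v=v_1+v_2$ by applying Lemma \ref{lemma:linear} to \eqref{eq:lin}. Put $q=1+\frac1{2n}$. Since $G$ is bounded, \eqref{eq:G} and \eqref{eq:flat} give
\begin{equation}\label{eq:split}
\int_{Q_1}|\nabla v_1|^q\leq C\int_{Q_1}|G|\leq C(\Phi+\bar\omega),\qquad\norm{\nabla v_2}_{L^\infty(Q_{3/4})}\leq C\sqrt\delta.
\end{equation}

By Chebyshev's inequality, $|E|\leq C\delta$. Let $R_i$ be the maximal dyadic parabolic cubes in $\{t\leq0\}$ such that $|E\cap R_i|>\mu|R_i|$. They are disjoint, they cover $E$ up to a null set, and
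$$|E\cap R_i|\leq2^{n+2}\mu|R_i|,\qquad|R_i|\leq C\delta/\mu.$$
Up to a null set, each $R_i$ lies in a cylinder $Q_{\rho_i}(X_i)$ with the same top time and comparable volume. If $\delta/\mu$ is small, then $Q^i:=Q_{2\rho_i}(X_i)\subset Q_{3/4}$.

Take $s$ from Lemma \ref{lemma:adjoint} with $\zeta=\eta/|\eta|$. Since $s\geq1-\kappa$ in $D$, Lemma \ref{lemma:FP}(a) applied to $E\cap R_i$ gives
$$\mu\leq C\mu^{\frac1{n+1}}\fint_{Q^i}s.$$
By \eqref{eq:split},
$$s=1+\delta-|\eta|-\zeta\cdot\nabla v\leq C\sqrt\delta+|\nabla v_1|\quad\text{in }Q_{3/4}.$$
If $\delta$ is small in terms of $\mu$, we conclude that $\fint_{Q^i}|\nabla v_1|\geq c\mu^{n/(n+1)}$. The parabolic maximal function of $|\nabla v_1|\chi_{Q_1}$ is therefore at least $c\mu^{n/(n+1)}$ on each $R_i$. By the maximal inequality and \eqref{eq:split},
$$|E|\leq C\mu\sum_i|R_i|\leq C\mu^{1-\frac{qn}{n+1}}(\Phi+\bar\omega),$$
which is \eqref{eq:density}.
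\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp} in case {\rm(P)}]
We show that $\Psi(0,r)<\e_*$ for some arbitrarily small $r$. This is enough: by continuity, $\Psi(X,r)<\e_*$ for $X=(0,\tau)$ with small $\tau>0$. Then $Q_{r/2}(X)$ is a neighbourhood of the origin, and Lemma \ref{lemma:eps} gives \eqref{eq:claim}.

Suppose instead that $\Psi(0,r)\geq\e_*$ for all small $r$. Choose Lebesgue points $X_j\to0$ of $\nabla u$ with $|\nabla u(X_j)|\to1$. For large $j$, we have $\Psi(X_j,r)<\e_*/2$ when $r$ is small enough. For each fixed small $r$, we have $\Psi(X_j,r)>\e_*/2$ when $j$ is large. Along a subsequence there are therefore $r_j\to0$ with
\begin{equation}\label{eq:stop}
\Psi(X_j,r_j)=\e_*/2.
\end{equation}
Let $u_j(x,t)=r_j^{-1}\big(u(x_j+r_jx,t_j+r_j^2t)-u(X_j)\big)$. These maps are uniformly Lipschitz in $Q_2$. By Lemma \ref{lemma:eps}, a further subsequence converges, with uniform convergence of the gradients in $Q_{1/2}$, to a map $v$ satisfying
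$$\partial_tv=\ddiv H(\nabla v),\qquad\tfrac34\leq|\nabla v|\leq1=|\nabla v(0)|\qquad\text{in }Q_{1/2}.$$
The system is nondegenerate, so $v$ is smooth up to $t=0$, by Lemma \ref{lemma:frozen} and Schauder theory. The function $w=|\nabla v|^2$ satisfies
$$\partial_tw-\ddiv(b\nabla w)\leq-c|\nabla^2v|^2,$$
where $b=|\nabla v|^{p-2}I+(p-2)|\nabla v|^{p-4}\nabla v^T\nabla v$ is uniformly elliptic. By the strong maximum principle, $w\equiv1$ in $Q_{1/2}$. Hence $\nabla^2v=0$ and $\partial_tv=0$, so $\nabla v$ equals a constant unit matrix $\zeta$ in $Q_{1/2}$.

By Lemma \ref{lemma:adjoint}, there are $\delta_j\to0$ such that $s_j=1+\delta_j-\zeta\cdot\nabla u_j$, with the corresponding $S_j$, satisfies \eqref{eq:adjoint} in $Q_2$. Conditions \eqref{eq:adjoint} pass to weak-$*$ limits. Any such limit $s$ vanishes in $Q_{1/2}$, and hence in $Q_1$ by Lemma \ref{lemma:FP}(b). Therefore $\fint_{Q_1}\zeta\cdot\nabla u_j\to1$. Since $|\nabla u_j|\leq1+o(1)$, we get
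$$\fint_{Q_1}|\nabla u_j-\zeta|^2\leq2+o(1)-2\fint_{Q_1}\zeta\cdot\nabla u_j\to0.$$
This contradicts \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp} in case {\rm(L)}]
Take $C_*=6/\e_0$, and suppose that $M(X_0)>C_*K$. By homogeneity we may assume that $M(X_0)=\frac32$, so that $K\leq\e_0/4$. Fix $r_*$ so small that $\Omega(r_*/\vartheta)\leq\e_0/2$ and $|\nabla u|\leq2$ within distance $4r_*/\vartheta$ of $X_0$.

Choose Lebesgue points $X_j\to X_0$ with $|\nabla u(X_j)|>\frac54$. By Lemma \ref{lemma:exit}, the average $\fint_{Q_r(X_j)}|\nabla u|^2$ cannot equal $1$ for any $r\leq r_*$. By continuity in $r$, it exceeds $1$ for $r=r_*$. Letting $j\to\infty$, we find that
$$\mu^2:=\fint_{Q_{r_*}(X)}|\nabla u|^2\geq\tfrac14\quad\text{for }X=X_0+(0,\tau),\ \tau>0\text{ small.}$$
Lemma \ref{lemma:exit}, applied to $u/\mu$ in $Q_{r_*/\vartheta}(X)$, gives \eqref{eq:claim}.
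\end{proof}

\section{Proof of Theorem \ref{theorem:nonlinear}: nonlinear systems}\label{section:nonlinear}

\begin{proof}[Proof of Theorem \ref{theorem:nonlinear}{\rm(a)}]
Fix a Lebesgue point $x\in B_{1/2}$ of $\nabla u$. Let $\eta_r$ be the mean of $\nabla u$ over $B_r(x)$, and let $\Phi(r)=\fint_{B_r(x)}|\nabla u-\eta_r|^2$. Let $\Theta(r)$ be the density of $D$ in $B_r(x)$. If $h$ solves $\ddiv\cA(\nabla h)=0$ in $B_r(x)$ with $h=u$ on the boundary, then
$$\fint_{B_r(x)}|\nabla u-\nabla h|^2\leq CK^2\Theta(r).$$
The derivatives of $h$ solve linear elliptic systems with bounded measurable coefficients. By De Giorgi's theorem if $m=1$, and by Morrey's if $n=2$, the mean oscillation of $\nabla h$ decays like a power of the radius. Hence, for some universal $\theta$ and $C_1$,
$$\Phi(\theta r)\leq\tfrac18\Phi(r)+C_1K^2\Theta(r).$$
With $r_k=\theta^k/4$, this gives $\Phi(r_k)\leq\Phi(r_0)+2C_1K^2$ for all $k$.

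Let $N=(1+\sqrt{8C_1})K$. If $|\eta_r|>N$, Chebyshev's inequality gives $C_1K^2\Theta(r)\leq\frac18\Phi(r)$, and so $\Phi(\theta r)\leq\frac14\Phi(r)$. If $|\eta_{r_k}|\leq N$ for infinitely many $k$, then $|\nabla u(x)|\leq N$. Otherwise we sum $|\eta_{r_{k+1}}-\eta_{r_k}|\leq C\Phi(r_k)^{1/2}$ from the last such $k$, or from $k=0$ if there is none. The series is geometric, and we obtain $|\nabla u(x)|\leq C(K+\norm{\nabla u}_{L^2(B_{3/4})})$. Caccioppoli's inequality completes the proof.
\end{proof}

For (b) it suffices to treat $n=3$ and $m=31$, since we can add dummy variables and zero components. Call $\cF$ a \emph{contraction} if it is smooth and bounded, has bounded derivatives, and has Lipschitz constant less than $1$. Then $\cA(\xi)=\xi-\cF(\xi)+\cF(0)$ satisfies \eqref{eq:mono}, and $\ddiv\cA(\nabla u)=0$ reads $\Delta u=\ddiv\cF(\nabla u)$.

The first step is a Lipschitz solution whose gradient determines $x$ up to a fixed dilation. We use the maps and the null Lagrangian of \cite{SY}, with a complex degree of homogeneity.

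\begin{lemma}\label{lemma:tag}
There are a Lipschitz map $T:\R^3\to\R^{15}$, smooth outside the origin, and a contraction $\cF_0$, such that $\Delta T=\ddiv\cF_0(\nabla T)$ in $\R^3$. Moreover, every smooth function on $\R^3\setminus\{0\}$ that is invariant under $x\mapsto e^{2\pi}x$ has the form $g(\nabla T)$ with $g\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $Y(x)=x\otimes x-\frac13|x|^2I$, with values in the five-dimensional space of traceless symmetric matrices. Both $Y$ and $|x|^{-5}Y=\frac13\nabla^2|x|^{-1}$ are harmonic. For $|\theta|=1$, let
$$P_-(\theta)=\nabla Y(\theta),\qquad P_+(\theta)=\nabla(|x|^{-5}Y)(\theta)=P_-(\theta)-5Y(\theta)\otimes\theta.$$
In components, $(P_-)_{ijk}=\delta_{ik}\theta_j+\delta_{jk}\theta_i-\frac23\delta_{ij}\theta_k$, while $P_+$ is symmetric and traceless in all indices. With $t=\theta\cdot\theta'$ and $L_3(t)=\frac12(5t^3-3t)$, a direct computation gives
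$$P_-(\theta)\cdot P_+(\theta')=0,\quad P_-(\theta)\cdot P_-(\theta')=\tfrac{20}3t,\quad P_+(\theta)\cdot P_+(\theta')=10L_3(t).$$

For $s\in\{1,1+\mathrm i\}$, let $T_s=|x|^{s-2}Y$. Writing $x=r\theta$, we have $\nabla T_s=\xi_-+\xi_+$, where
$$\xi_-=\tfrac{s+3}5r^{s-1}P_-(\theta),\qquad\xi_+=\tfrac{2-s}5r^{s-1}P_+(\theta).$$
By harmonicity and Euler's identity,
$$\ddiv(r^{s-1}P_-)=2(s-2)r^{s-4}Y,\qquad\ddiv(r^{s-1}P_+)=-3(s+3)r^{s-4}Y.$$
Hence $\Sigma_s=3\xi_--2\xi_+$ is divergence free outside the origin. Being bounded, it is divergence free in $\R^3$.

Let $[f]=f(x)-f(x')$, where $x'=r'\theta'$, and put $z=\operatorname{Re}(r/r')^{s-1}\in[-1,1]$. Then
$$3|[\xi_-]|^2=\tfrac{8}{5}|s+3|^2(1-zt),\qquad2|[\xi_+]|^2=\tfrac85|2-s|^2(1-zL_3(t)).$$
We have $1-zL_3(t)\leq6(1-zt)$. Indeed, both sides are affine in $z$, and for $z=\pm1$ the inequality follows from $|L_3'|\leq6$ on $[-1,1]$. For our two values of $s$, the ratio $6|2-s|^2/|s+3|^2$ equals $\frac38$ and $\frac{12}{17}$. In the real inner product we therefore get
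$$[\Sigma_s]\cdot[\nabla T_s]=3|[\xi_-]|^2-2|[\xi_+]|^2\geq c|[\nabla T_s]|^2,\qquad|[\Sigma_s]|\leq3|[\nabla T_s]|.$$

Let $T=(T_1,T_{1+\mathrm i})$, which has $5+10$ real components, and $\Sigma=(\Sigma_1,\Sigma_{1+\mathrm i})$. For small $\tau>0$, the field $F=\nabla T-\tau\Sigma$ satisfies
$$\Delta T=\ddiv F,\qquad|[F]|\leq k|[\nabla T]|\quad\text{with }k<1.$$
Both $\nabla T$ and $F$ are invariant under $x\mapsto e^{2\pi}x$. The two $\xi_-$ components of $\nabla T$ determine $\theta$ and $r^{\mathrm i}$ smoothly. So $\nabla T$ embeds the quotient $\mathbb S^2\times\mathbb S^1$ as a compact submanifold, which proves the last assertion. The map $\cF_0$ is obtained by applying Lemma \ref{lemma:ext} to $\nabla T(x)\mapsto F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:nonlinear}{\rm(b)}]
We first produce a solution with an unbounded gradient. In $\R^3$,
$$\Delta(x_1\log|x|)=\tfrac32\ddiv\big(x_1x/|x|^2\big).$$
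By Lemma \ref{lemma:tag}, $\frac32x_1x/|x|^2=g(\nabla T)$ for some $g\in C_c^\infty$. For small $\e>0$, the map $U=(T,\e x_1\log|x|)$, with values in $\R^{16}$, thus solves
$$\Delta U=\ddiv\cF_1(\nabla U),\qquad\cF_1(\xi,\eta)=(\cF_0(\xi),\e g(\xi)),$$
and $\cF_1$ is a contraction. Subtracting a constant, we may assume that $\cF_1(0)=0$.

Next we cut $U$ off. Let $w_0=\chi U$, where $\chi\in C_c^\infty(B_1)$ equals $1$ in $B_{1/2}$. Then $\Delta w_0-\ddiv\cF_1(\nabla w_0)$ vanishes in $B_{1/2}$, belongs to $C_c^\infty(B_1)$, and has zero integral. So it equals $\ddiv G_0$ for some $G_0\in C_c^\infty(B_1)$.

Now we place copies of $w_0$ in the upper half-space. For $j\in\mathbb Z$, let $\rho_j=e^{-2\pi j}$ and $y_j=2\rho_je_3$. The balls $B_{\rho_j}(y_j)$ are disjoint and lie in $\{x_3>0\}$. Set
$$w(x)=\sum_j\rho_jw_0\Big(\frac{x-y_j}{\rho_j}\Big),\qquad G(x)=\sum_jG_0\Big(\frac{x-y_j}{\rho_j}\Big).$$
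The first series converges in $W^{1,2}_{\rm loc}(\R^3)$, and $\Delta w=\ddiv(\cF_1(\nabla w)+G)$ in $\R^3$. The field $G$ is smooth outside the origin and invariant under $x\mapsto e^{2\pi}x$. Hence $G=g_1(\nabla T)$ with $g_1\in C_c^\infty$.

Consequently, $u=(T,\e'w)$ solves $\Delta u=\ddiv\cF(\nabla u)$ with
$$\cF(\xi,\eta)=\big(\cF_0(\xi),\ \e'\cF_1(\eta/\e')+\e'g_1(\xi)\big),$$
and $\cF$ is a contraction for small $\e'>0$. The map $u$ has $31$ components. In $\{x_3<0\}$ it equals $(T,0)$, which is Lipschitz. Its gradient is unbounded near every $y_j$, and $y_j\to0$ as $j\to\infty$.
\end{proof}

\section{Discussions and future directions}\label{discuss}

\subsection{The truncated gradient}
Consider \eqref{eq:main} with $p=2$ and $A=\mathrm{Id}$. By Theorem \ref{theorem:sharp}, the function $(|\nabla u|-\kappa)_+$ is continuous, and $u$ is harmonic where it is positive. So it is subharmonic in $B_1$, for any measurable $D$, and
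$$\norm{\nabla u}_{L^\infty(B_{1/2})}\leq\kappa+2^n\fint_{B_1}(|\nabla u|-\kappa)_+.$$
In the plane, for $m=1$ and periodic fields whose means obey the same bound, the inequality $|\nabla u|\leq\kappa$ can also be read off from the recent quasiconvexity theorem of \cite{Iw}. Our proof does not use that result.

Continuity of a truncated gradient is familiar from very degenerate equations \cite{SV,CF,BDGP}. There the flux is a fixed monotone function of the gradient, and the equation can be differentiated after regularisation. Here the flux in $D$ is only measurable, and Lemma \ref{lemma:adjoint} replaces the differentiated equation.

\subsection{Open problems}
Lemma \ref{lemma:adjoint} uses the structure (P). For a general tensor $A$ we obtain a universal constant $C_*$, but we do not know the best one.

\medskip\noindent
{\bf Question 1:} For which linear systems is the flat interface extremal?

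\medskip
The example in Theorem \ref{theorem:nonlinear}(b) is not constructed as a minimiser, and its restriction to $D$ is not $C^1$ up to the origin. We have also not tried to lower the number of components.

\medskip\noindent
{\bf Question 2:} Is there such an example with $\cA$ the gradient of a convex function, with $u\in C^1(\overline D)$, or with $2\leq m\leq30$?

\appendix
\section{Technical tools}

We use the parabolic Poincar\'e inequality: if $\partial_tv=\ddiv F$ in $Q_r$, then
\begin{equation}\label{eq:poincare}
\inf_{c\in\R^m}\fint_{Q_r}|v-c|\leq Cr\fint_{Q_r}(|\nabla v|+|F|).
\end{equation}
It follows from the Poincar\'e inequality on time slices, since the equation controls the time variation of a smoothly weighted spatial mean of $v$.

Let $\mathbb L(t)$ be a bounded, measurable, uniformly elliptic tensor. Solutions of $\partial_tw=\ddiv(\mathbb L\nabla w)$ in $Q_1$ satisfy
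\begin{equation}\label{eq:interior}
\sup_{Q_{3/4}}\big(|\nabla^jw|+|\partial_t\nabla^jw|\big)\leq C_j\norm{w}_{L^1(Q_1)},\qquad j\geq0.
\end{equation}
This is standard. One mollifies in $x$, applies Caccioppoli's inequality to the spatial derivatives, and passes from $L^2$ to $L^1$ by interpolation.

\begin{lemma}\label{lemma:linear}
Let $v,G\in L^1(Q_1)$ satisfy $\partial_tv-\ddiv(\mathbb L\nabla v)=\ddiv G$. Then $v=v_1+v_2$, where $v_2$ solves the homogeneous system and $\norm{v_1}_{L^1(Q_1)}\leq C\norm{G}_{L^1(Q_1)}$. If $\mathbb L$ is a scalar function of $t$ times a constant tensor, then also $\norm{\nabla v_1}_{L^q(Q_1)}\leq C_q\norm{G}_{L^q(Q_1)}$ for $1<q<\infty$. For any $\mathbb L$ and $\theta\leq\frac12$,
\begin{equation}\label{eq:lin-decay}
\inf_\ell\frac1\theta\fint_{Q_\theta}|v-\ell|\leq C\theta\inf_\ell\fint_{Q_1}|v-\ell|+C\theta^{-n-3}\fint_{Q_1}|G|,
\end{equation}
where $\ell$ ranges over time-independent affine maps.
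\end{lemma}

\begin{proof}
The Fourier transform in $x$ of the fundamental matrix $\Gamma(t,s,x)$ solves a linear ordinary differential equation in $t$. By ellipticity and Duhamel's formula,
$$|\nabla_k^j\hat\Gamma(t,s,k)|\leq C_j(t-s)^{j/2}e^{-c_j|k|^2(t-s)}.$$
Hence $\norm{\nabla\Gamma(t,s,\cdot)}_{L^1}\leq C(t-s)^{-1/2}$. Let $v_1$ be the solution in $\R^n\times(-1,0)$ with source $\ddiv(G\chi_{Q_1})$ and zero initial data, given by Duhamel's formula. The $L^1$ bound follows. After a change of time, the $L^q$ bound is the Calder\'on--Zygmund estimate for constant coefficients.

Given $\ell$, apply \eqref{eq:interior} to $v_2-\ell$. It shows that in $Q_\theta$ the map $v_2$ differs from $v_2(0)+\nabla v_2(0)x$ by at most $C\theta^2\norm{v_2-\ell}_{L^1(Q_1)}$. Together with the bound for $v_1$, this gives \eqref{eq:lin-decay}.
\end{proof}

The next lemma contains known properties of nonnegative adjoint solutions \cite{FSt,Esc}. We prove them in the form used above.

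\begin{lemma}\label{lemma:FP}
Let $s$ and $S$ be bounded and satisfy \eqref{eq:adjoint} in $Q_2$.
\begin{enumerate}[\rm(a)]
\item For every measurable $E\subset Q_1$,
$$\int_Es\leq C(n,\Lambda)|E|^{\frac1{n+1}}\int_{Q_2}s.$$
\item If $s=0$ in $Q_{1/2}$, then $s=0$ in $Q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions \eqref{eq:adjoint} are preserved by mollification, which we take one-sided in time, and by adding $(\e,\e I)$ to $(s,S)$. So we may assume that $s>0$ and that $s$, $S$ are smooth in $\overline{Q_{3/2}}$. The operator $\cL=\partial_t+(S/s)\cdot\nabla^2$ has a uniformly elliptic spatial part, and
$$\frac d{dt}\int s\psi\,dx=\int s\,\cL\psi\,dx$$
for every $\psi$ that vanishes near the lateral boundary.

Let $0\leq f\in C_c^\infty(Q_1)$, $f\not\equiv0$. Solve $\cL\phi=f$ in $Q_{3/2}$, with $\phi=0$ on the lateral boundary and at $t=0$. By the maximum principle and the Aleksandrov--Krylov estimate \cite{Kry,Tso},
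$$-N\leq\phi\leq0,\qquad N=C(n,\Lambda)\norm{f}_{L^{n+1}}.$$
Let $0\leq b\leq1$ be a smooth cutoff that equals $1$ in $Q_1$ and vanishes near the parabolic boundary of $Q_{3/2}$. Let $g$ be smooth and convex, with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[N,\infty)$. Then $\psi=g(\phi+3Nb-N)$ satisfies $0\leq\psi\leq3Nb$ and $\cL\psi\geq f-CN$. Hence
$$\int sf-CN\int s\leq\int s\,\cL\psi=\int_{\{t=0\}}s\psi\leq3N\int_{\{t=0\}}sb=3N\int s\,\cL b.$$
So $\int sf\leq C\norm{f}_{L^{n+1}}\int s$, and (a) follows by approximating $\chi_E$.

(b) Given $\tau\in(0,\frac14)$, let $R(t)\in[\frac12,1]$ be smooth, with $R=\frac12$ for $t>-\tau/2$ and $R=1$ for $t<-\tau$. Put $y=(R(t)^2-|x|^2)_+$ and $\phi=y^3$. Where $y>0$ we have $|x|^2\geq\frac14-y$, and therefore
$$s\,\partial_t\phi+S\cdot\nabla^2\phi\geq s\big(6\Lambda^{-1}y-Cy^2\big)\geq-C's\phi.$$
So $e^{C't}\int s\phi\,dx$ is nondecreasing in $t\in(-1,0)$. It is nonnegative and vanishes for $t>-\tau/2$, hence it vanishes identically. Now let $\tau\to0$.
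\end{proof}

\begin{lemma}\label{lemma:ext}
Let $\mathcal M\subset\R^N$ be a compact smooth submanifold without boundary. Let $f:\mathcal M\to\R^N$ be smooth, with $|f(\xi)-f(\eta)|\leq k|\xi-\eta|$ for some $k<1$. Then $f$ extends to a contraction of $\R^N$.
\end{lemma}

\begin{proof}
On a thin tubular neighbourhood of $\mathcal M$, the nearest point projection $\pi$ is smooth and has Lipschitz constant close to $1$ \cite[Theorem 4.8]{Fed}. So $f\circ\pi$ has Lipschitz constant $k'<1$ there. By Kirszbraun's theorem, followed by projection onto a large ball, it has a bounded $k'$-Lipschitz extension $g$ to $\R^N$.

Let $g_\rho$ be a mollification of $g$, and let $\chi$ be a cutoff supported in the tube and equal to $1$ on $\mathcal M$. Since $g$ is smooth in the tube, $\chi(g-g_\rho)\to0$ in $C^1$ as $\rho\to0$. For small $\rho$, the map $g_\rho+\chi(g-g_\rho)$ is the required extension.
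\end{proof}

\end{document}
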